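\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem*{Conjecture}{Conjecture}
\newtheorem*{Main}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title[Small gaps and the zeros of $\zeta'(s)$]
{Small gaps between zeros of $\zeta(s)$ and the zeros of $\zeta'(s)$:
a proof without primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Radziwi\l\l{} proved, on the Riemann Hypothesis, that a power lower bound for
the proportion of zeros of $\zeta'(s)$ near the critical line is equivalent to
such a bound for the proportion of small gaps between zeros of $\zeta(s)$, with
almost no loss in the exponent. We give a short proof which uses only the
Hadamard product of $\zeta(s)$ and the Riemann--von Mangoldt formula. An
elementary inequality for finite sets of real numbers takes the place of the
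moments of Dirichlet polynomials.
\end{abstract}
\maketitle

\section{Introduction.}

Two zeros of $\zeta(s)$ that are close together produce a zero of $\zeta'(s)$
close to the critical line. This paper is about the extent to which all such
zeros of $\zeta'(s)$ arise in this way.

\textit{Note:} The Riemann Hypothesis is assumed in all that follows. We write
$\rho=\frac12+i\gamma$ for the non-trivial zeros of $\zeta(s)$ and
$\rho'=\beta'+i\gamma'$ for the zeros of $\zeta'(s)$. Zeros are listed with
multiplicity and $\gamma^+$ is the ordinate after $\gamma$ in the list, so that
$\gamma^+=\gamma$ is allowed.

Soundararajan \cite{Sound} conjectured that $(\beta'-\frac12)\log\gamma'$ takes
arbitrarily small values exactly when the normalized gaps between zeros of
$\zeta(s)$ do. Zhang \cite{Zhang} proved that small gaps are sufficient. Ki
\cite{Ki} identified the obstacle to the converse: a zero of $\zeta'(s)$ is also
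drawn towards the line when the zeros of $\zeta(s)$ are much denser on one side
of it than on the other. Farmer and Ki \cite{FK} therefore turned to
proportions. Put $L=\log T$ and
\begin{align*}
M(\varepsilon)&=\#\{\rho:\ T\le\gamma\le 2T,\ \gamma^+-\gamma\le\varepsilon/L\},
& m(\varepsilon)&=\liminf_{T\to\infty}\frac{2\pi M(\varepsilon)}{TL},\\
M'(\varepsilon)&=\#\{\rho':\ T\le\gamma'\le 2T,\
0\le\beta'-\tfrac12\le\varepsilon/L\},
& m'(\varepsilon)&=\liminf_{T\to\infty}\frac{2\pi M'(\varepsilon)}{TL}.
\end{align*}

\begin{Conjecture}[Farmer and Ki \cite{FK}]
Suppose that for some $v<2$ one has $m'(\varepsilon)\gg\varepsilon^v$ for small
$\varepsilon$. Then $m(\varepsilon)$ is positive for every $\varepsilon>0$.
\end{Conjecture}

Radziwi\l\l{} proved this, and considerably more.

\begin{Main}[Radziwi\l\l{} \cite{Rad}]
Fix $A>0$ and $\delta>0$.
\begin{itemize}
\item The bound $m'(\varepsilon)\gg\varepsilon^A$ for $\varepsilon\to0$ implies
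$m(\varepsilon^{1/2})\gg\varepsilon^{A+\delta}$ for $0<\varepsilon\le1$.
\item The bound $m(\varepsilon^{1/2})\gg\varepsilon^A$ for $\varepsilon\to0$
implies $m'(\varepsilon)\gg\varepsilon^{A+\delta}$ for $0<\varepsilon\le1$.
\end{itemize}
\end{Main}

The only earlier proof of the first part known to us is the one in \cite{Rad}.
It controls the zeros through the primes, by means of Selberg's approximation to
$\zeta'/\zeta$, the explicit formula, a large sieve inequality and high moments
of Dirichlet polynomials. The second part is deduced in \cite{Rad} from Zhang's
theorem and the Landau--Gonek formula. Ge \cite{Ge} later proved the second part
with $\delta=0$, using the Hadamard product of $\zeta'(s)$ and a refinement of
Zhang's study of $\arg\zeta'(s)$ on the critical line.

We prove both parts without any of these tools. The main point is that no
arithmetic is needed: the imbalance found by Ki is rare in \emph{every} finite
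sequence of real numbers with few small gaps. The argument also gives slightly
more. In the first part the loss $\varepsilon^\delta$ becomes a power of
$\log(1/\varepsilon)$, and we have the following.

\begin{corollary}\label{cor}
If $m'(\varepsilon)\ge\exp(-o(\varepsilon^{-1/2}))$ along some sequence
$\varepsilon\to0$, then $m(\eta)>0$ for every $\eta>0$.
\end{corollary}

From a hypothesis of this strength Farmer and Ki \cite{FK} obtained
$\gg T\log T/\log\log T$ small gaps up to height $T$.

\section{Main ideas}

From now on $T$ is large, and implied constants are absolute unless we say
otherwise. Sums over all zeros are limits of sums over $|\gamma|\le X$ as
$X\to\infty$. The first part of the Main Theorem comes from one inequality.

\begin{theorem}\label{thm1}
There is an absolute constant $c>0$ such that, for $0<\eta\le1\le K$,
\[
m'(c\eta^2/K^2)\le 9\,m(\eta)+O(e^{-K}).
\]
\end{theorem}

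Call a zero $\frac12+i\gamma_0$ of $\zeta(s)$ \emph{$H$-regular} if it is simple
and
\begin{equation}\label{regular}
\bigg|\sum_{\gamma\ne\gamma_0}\frac1{\gamma_0-\gamma}\bigg|\le H,
\qquad
\sum_{\gamma\ne\gamma_0}\frac1{(\gamma_0-\gamma)^2}\le H^2 .
\end{equation}
Sums of this kind were brought into the problem by Ki \cite{Ki}. It is easy to
see that a zero of $\zeta'(s)$ next to a regular zero keeps away from the
critical line (Lemma \ref{local}). So the task is to count the zeros that are
not regular.

\begin{proposition}\label{prop1}
There is an absolute constant $B\ge1$ with the following property. Let
$0<\eta\le1\le K$ and $T\ge e^K$. Then all but at most $4M(\eta)+O(e^{-K}TL)$ of
the zeros with $T\le\gamma\le2T$ are $(BKL/\eta)$-regular.
\end{proposition}

This follows from a statement in which the zeta-function does not appear.

\begin{proposition}\label{prop2}
Let $x_1\le\dots\le x_N$ be real and let $h,K>0$. Suppose that at most $M$ of
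the gaps $x_n-x_{n-1}$ are $\le4h$. Then all but at most $4M+6e^{-K}N$ indices
$n$ satisfy
\begin{equation}\label{good}
|x_n-x_j|\ge2h|n-j|\ \text{ for all } j,
\qquad\text{and}\qquad
\bigg|\sum_{j\ne n}\frac1{x_n-x_j}\bigg|\le\frac Kh .
\end{equation}
\end{proposition}

For well-spaced points, a partial fraction identity bounds the exponential
moment of the sum in \eqref{good}. In general we push points to the right until
they are well-spaced. Few points move, and at a point that stays in place the
sum can only increase.

The second part of the Main Theorem comes from the next result. For small
$\varepsilon$ it is due to Ge \cite[Theorem 1]{Ge}. We prove it by comparing
$\zeta'/\zeta$ with a rational function having two poles.

\begin{theorem}\label{thm2}
For $0<\varepsilon\le1$ we have $m(\varepsilon^{1/2})\le m'(\varepsilon)$.
\end{theorem}

Section 3 contains what we need about $\zeta'/\zeta$. The propositions are
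proved in Sections 4 and 5, and the theorems in Sections 6 and 7. In Section 8
we deduce the results of the introduction.

\section{Lemmas on the logarithmic derivative}

We quote two classical facts \cite[Chapters 12 and 15]{Dav}. The first is the
Riemann--von Mangoldt formula. We use only that there are $\asymp t\log t$
ordinates in $[0,t]$ for large $t$, and $O(\log(|t|+2))$ in any interval
$[t,t+1]$. The second is the logarithmic derivative of the Hadamard product,
\begin{equation}\label{hadamard}
\frac{\zeta'}{\zeta}(s)=\sum_\rho\frac1{s-\rho}-g(s),
\qquad
g(s)=\frac1s+\frac1{s-1}-\frac{\log\pi}2
+\frac12\frac{\Gamma'}{\Gamma}\Big(\frac s2\Big).
\end{equation}
For $s=\sigma+it$ with $\frac12\le\sigma\le1$ and $T\le t\le2T$, Stirling's
formula gives $g(s)=L/2+O(1)$ and $g'(s)\ll1/T$. In this range, therefore,
\begin{equation}\label{real}
\Re\frac{\zeta'}{\zeta}(s)
=\sum_\rho\frac{\sigma-\frac12}{|s-\rho|^2}-\frac L2+O(1).
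\end{equation}
On the critical line this is negative wherever $\zeta(s)\neq0$, so there
$\zeta'(s)$ vanishes only at multiple zeros of $\zeta(s)$. A zero of
multiplicity $k$ gives $k-1$ zeros of $\zeta'(s)$ and $k-1$ gaps of length zero.
Hence
\begin{equation}\label{online}
M'(0)=M(0).
\end{equation}

Let $\mathcal Z$ be the multiset of zeros $\rho'$ with $T\le\gamma'\le2T$ and
$0<\beta'-\frac12\le1/(4L)$. By \eqref{real},
\begin{equation}\label{balance}
\frac L3\le\sum_\rho\frac{\beta'-\frac12}{|\rho'-\rho|^2}\le L
\qquad(\rho'\in\mathcal Z).
\end{equation}
Our first lemma is a weak form of a result of Soundararajan
\cite[Proposition 1.6]{Sound}. We include a proof.

\begin{lemma}\label{one}
The ordinate of each $\rho'\in\mathcal Z$ lies in an open interval
$(\gamma,\gamma^+)$, and each such interval contains the ordinate of at most one
element of $\mathcal Z$.
\end{lemma}

\begin{proof}
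By \eqref{balance}, for every $\rho$ we have
$(\beta'-\frac12)^2/|\rho'-\rho|^2\le(\beta'-\frac12)L\le\frac14$. So
$\rho'-\rho$ makes an angle of at most $\pi/6$ with the imaginary axis. In
particular $\gamma'\ne\gamma$.

Suppose that two elements $s_1,s_2$ of $\mathcal Z$ have ordinates in the same
interval. By \eqref{hadamard},
\[
\sum_\rho\frac1{(s_1-\rho)(s_2-\rho)}
=-\frac{g(s_1)-g(s_2)}{s_1-s_2}\ll\frac1T ,
\]
where the quotient is read as $g'(s_1)$ if $s_1=s_2$ is a multiple zero. Each
$\rho$ lies above both points or below both. So every term on the left is within
an angle $\pi/3$ of the negative real axis, and the sum has modulus at least
\[
\frac12\sum_{0<\gamma\le T}\frac1{|s_1-\rho||s_2-\rho|}
\gg\frac{TL}{T^2}=\frac LT .
\]
This is a contradiction for large $T$.
\end{proof}

For $\rho'\in\mathcal Z$ let $\rho_c=\frac12+i\gamma_c$ be a zero of $\zeta(s)$
nearest to $\rho'$. The second lemma is a version of computations in
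\cite[Section 2]{Ki} and \cite[Section 2]{FK}.

\begin{lemma}\label{local}
Let $\rho'\in\mathcal Z$ and $H\ge L$. If $\rho_c$ is $H$-regular, then
$\beta'-\frac12>L/(40H^2)$.
\end{lemma}

\begin{proof}
Put $r=|\rho'-\rho_c|$. Since $\rho_c$ is nearest,
$|\gamma_c-\gamma|\le2|\rho'-\rho|$ for every $\rho$. At $s=\rho'$, formula
\eqref{hadamard} can be written as
\[
\frac1{\rho'-\rho_c}
=g(\rho')-\sum_{\rho\ne\rho_c}\frac1{\rho_c-\rho}
+\sum_{\rho\ne\rho_c}\frac{\rho'-\rho_c}{(\rho'-\rho)(\rho_c-\rho)} .
\]
As $|g(\rho')|\le L\le H$, we get $1/r\le2H+2rH^2$ from \eqref{regular}. This
forces $rH>1/3$. Now \eqref{balance} and \eqref{regular} give
\[
\frac L3\le(\beta'-\tfrac12)\Big(\frac1{r^2}+4H^2\Big)
\le13H^2(\beta'-\tfrac12).\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{prop2}}

We begin with well-spaced points. The next lemma is a discrete relative of
Zygmund's theorem that the conjugate of a bounded function is exponentially
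integrable \cite[Chapter VII]{Zyg}. The identity in its proof is a classical
case of Lagrange interpolation, and the use of rational functions to study
Hilbert transforms goes back to Boole and Loomis (see \cite{Loomis}).

\begin{lemma}\label{exp}
Let $h>0$, and let $y_1,\dots,y_N$ be real numbers with $y_n-y_{n-1}\ge2h$ for
$2\le n\le N$. Then
\[
\sum_{n=1}^N\exp\bigg(\sum_{j\ne n}\frac h{y_n-y_j}\bigg)\le3N .
\]
\end{lemma}

\begin{proof}
Expand in partial fractions:
\[
\prod_{j=1}^N\Big(1+\frac h{z-y_j}\Big)=1+\sum_{n=1}^N\frac{h\,p_n}{z-y_n},
\qquad
p_n=\prod_{j\ne n}\Big(1+\frac h{y_n-y_j}\Big).
\]
Comparing the coefficients of $1/z$ at infinity gives $\sum_n p_n=N$. We have
$|h/(y_n-y_j)|\le1/(2|n-j|)$, and $1+u\ge e^{u-u^2}$ for $|u|\le\frac12$.
Therefore
\[
p_n\ge e^{-\pi^2/12}\exp\bigg(\sum_{j\ne n}\frac h{y_n-y_j}\bigg).
\]
Sum over $n$ and note that $e^{\pi^2/12}<3$.
\end{proof}

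The reduction to this case uses the recursion for a single-server queue
\cite{Lindley}, which is a discrete form of F.~Riesz's rising sun construction.

\begin{proof}[Proof of Proposition \ref{prop2}]
Define
\[
y_1=x_1,\qquad y_n=\max(x_n,\ y_{n-1}+2h),\qquad d_n=y_n-x_n\ge0 ,
\]
and say that $n$ is \emph{moved} if $d_n>0$. If $n\ge 2$ is not moved then
$d_n-d_{n-1}\le0$. If $n$ is moved then
\[
d_n-d_{n-1}=2h-(x_n-x_{n-1}).
\]
This is always at most $2h$, and with at most $M$ exceptions it is less than
$-2h$. Since the increments add up to $d_N\ge0$, at most $2M$ indices are moved.
Discard them. Discard also the indices $n$ with
$\sum_{j\ne n}1/(y_n-y_j)>K/h$. By Lemma \ref{exp} there are at most $3e^{-K}N$
of these.

Do the same for the reflected sequence $-x_N\le\dots\le-x_1$. In all we have
discarded at most $4M+6e^{-K}N$ of the points. Let $x_n$ be one that remains.

For $j<n$ we have $x_n-x_j\ge y_n-y_j\ge2h(n-j)$, and the reflected sequence
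gives $x_j-x_n\ge2h(j-n)$ for $j>n$. This is the first half of \eqref{good}. It
shows that for $j\ne n$ the numbers $x_j\le y_j$ lie strictly on the same side
of $x_n=y_n$. The function $u\mapsto1/(x_n-u)$ increases on each side of $x_n$,
so
\[
\sum_{j\ne n}\frac1{x_n-x_j}\le\sum_{j\ne n}\frac1{y_n-y_j}\le\frac Kh .
\]
The reflected sequence gives the lower bound $-K/h$ in the same way.
\end{proof}

The decay in $K$ cannot be faster than exponential. For $x_n=n$, which models
equally spaced zeros next to a long gap, the sum in \eqref{good} is
$\log\frac n{N+1-n}+O(1)$.

\section{Proof of Proposition \ref{prop1}}

Apply Proposition \ref{prop2} to the $O(TL)$ ordinates in $[T,2T]$, with
$h=\eta/(4L)$ and $M=M(\eta)$. Discard the ordinates that fail \eqref{good}, and
also those within $D=e^{-K}T\ge1$ of $T$ or $2T$. This removes at most
$4M(\eta)+O(e^{-K}TL)$ ordinates. Let $\gamma_0$ be one that remains. By
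\eqref{good} it belongs to a simple zero. We split the two sums in
\eqref{regular} into three ranges.

The ordinates in $[T,2T]$ contribute at most $K/h$ to the first sum and at most
$1/h^2$ to the second, in absolute value, by \eqref{good}.

The other ordinates with $|\gamma|\le3T$ are at distance between $D$ and $5T$
from $\gamma_0$, and there are $O(L)$ of them in each unit interval. They
contribute $\ll L\log(5T/D)\ll KL$ to the first sum and $O(L)$ to the second.

For $\gamma>3T$ we take $\gamma$ and $-\gamma$ together. The pair contributes
$2\gamma_0/(\gamma_0^2-\gamma^2)\ll T/\gamma^2$ to the first sum and
$O(1/\gamma^2)$ to the second. Since $\sum_{\gamma>3T}\gamma^{-2}\ll L/T$, both
totals are $O(L)$.

Thus the first sum is $O(KL/\eta)$ and the second is $O(L^2/\eta^2)$, as
required. \qed

\section{Proof of Theorem \ref{thm1}}

Take $B$ from Proposition \ref{prop1}, and put
\[
H=\frac{BKL}{\eta},\qquad c=\frac1{40B^2},\qquad
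\varepsilon=\frac{c\eta^2}{K^2}.
\]
Then $H\ge L$, $\varepsilon<\frac14$ and $\varepsilon/L=L/(40H^2)$. By
\eqref{online}, at most $M(\eta)$ of the zeros counted by $M'(\varepsilon)$ lie
on the critical line. The others belong to $\mathcal Z$, and by Lemma
\ref{local} their nearest zeros $\rho_c$ are not $H$-regular.

By Lemma \ref{one} the ordinates of these $\rho'$ lie in different intervals
$(\gamma,\gamma^+)$. In each case $\gamma_c$ is an endpoint of the interval, so
no $\rho_c$ occurs more than twice. At most two of the intervals reach outside
$[T,2T]$. Proposition \ref{prop1} therefore gives, for all large $T$,
\[
M'(\varepsilon)\le M(\eta)+2+2\big(4M(\eta)+O(e^{-K}TL)\big).
\]
Multiply by $2\pi/(TL)$ and take the lower limit. \qed

\section{Proof of Theorem \ref{thm2}}

Let $\rho=\frac12+i\gamma$ and $\rho^+=\frac12+i\gamma^+$ satisfy
$T\le\gamma<\gamma^+\le2T$ and $\gamma^+-\gamma\le\varepsilon^{1/2}/L$. We claim
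that $\zeta'(s)$ has a zero in the open rectangle
\[
R=\{\sigma+it:\ \tfrac12<\sigma<\tfrac12+\varepsilon/L,\ \gamma<t<\gamma^+\}.
\]
These rectangles are disjoint. So the claim and \eqref{online} give
$M(\varepsilon^{1/2})\le M'(\varepsilon)+1$, where the $1$ allows for a gap with
$\gamma^+>2T$, and the theorem follows.

To prove the claim, let
\[
f(s)=\frac1{s-\rho}+\frac1{s-\rho^+}-\frac L2 ,
\]
and consider the boundary of $R$ with the corners $\rho,\rho^+$ removed. On the
left side $f$ and $\zeta'/\zeta$ both have negative real part, by \eqref{real}.
On a horizontal side one of the first two terms of $f$ has real part
$1/(\sigma-\frac12)\ge L$, and the other has positive real part. On the right
side each has real part at least
$\varepsilon L/(\varepsilon^2+\varepsilon)\ge L/2$. So on these three sides
$\Re f\ge L/2$, and by \eqref{real} also $\Re(\zeta'/\zeta)\ge\Re f-O(1)>0$.

It follows that the meromorphic function $q=(\zeta'/\zeta)/f$ is finite and
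avoids $(-\infty,0]$ on this part of the boundary. The same holds at $\rho$ and
$\rho^+$, where $q$ has a removable singularity and its value is the
multiplicity of the zero. By the argument principle $q$ has as many zeros as
poles in $R$. In other words, $\zeta'$ and $f$ have equally many zeros in $R$.
But $f$ is real on the segment $t=(\gamma+\gamma^+)/2$, negative at its left end
and positive at its right end. So $f$ has a zero in $R$, and the claim is
proved. \qed

\section{Proof of the Main Theorem and of Corollary \ref{cor}}

\begin{proof}[Proof of the Main Theorem]
Here the constants in $\gg$ may depend on $A$, $\delta$ and the constants in the
hypothesis. As $m$ and $m'$ are non-decreasing, it is enough to treat small
$\varepsilon$. For the first part, apply Theorem \ref{thm1} with
$\eta=\varepsilon^{1/2}$ and $K=(A+1)\log(1/\varepsilon)$. This gives
\[
9\,m(\varepsilon^{1/2})\ge m'(c\varepsilon/K^2)-O(\varepsilon^{A+1})
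\gg\frac{\varepsilon^A}{(\log(1/\varepsilon))^{2A}}\gg\varepsilon^{A+\delta}.
\]
For the second part, Theorem \ref{thm2} gives
$m'(\varepsilon)\ge m(\varepsilon^{1/2})\gg\varepsilon^A\ge\varepsilon^{A+\delta}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that $m(\eta)=0$ for some $\eta>0$. We may assume that $\eta\le1$.
Theorem \ref{thm1} with $K=\eta\sqrt{c/\varepsilon}$ gives
$m'(\varepsilon)\ll\exp(-\eta\sqrt{c/\varepsilon})$ for all small
$\varepsilon$, contrary to the hypothesis.
\end{proof}

\end{document}
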